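# Randomized Obviously Strategy-Proof Auctions: the Factor $e$ Is Optimal, and No Constant Is Possible for XOS Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best welfare approximation achievable by randomized obviously strategy-proof (OSP) auctions for additive bidders and for unit-demand bidders. It is $e$ in both cases. For $n$ additive bidders it is exactly the inverse of the secretary probability for $n$ candidates. For XOS bidders, and hence for subadditive bidders, we show that no constant approximation is possible. These results answer questions of Ron and Schoepflin, whose lower bound for all these classes was $8/7$. We also improve their ratio for single-minded multi-unit auctions from $400$ to $6.3$.

## 1. Results

Obvious strategy-proofness was introduced by Li [2]. Consider $n$ bidders and $m$ items, and assume individual rationality (IR) and no negative transfers (NNT). Ron [3] showed that deterministic OSP auctions cannot beat the ratio $\min\{m,n\}$, even for additive or unit-demand bidders. Ron and Schoepflin [1] obtained constant ratios with *universally OSP* mechanisms, that is, distributions over deterministic OSP mechanisms. They asked for the exact ratios. They also asked whether a constant is achievable for more general complement-free valuations.

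The table lists the best previous bounds we know of.

| Bidders | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| additive | $8/7$ [1] | $4$ [1] | exactly $e$ |
| unit-demand | $8/7$ [1] | $e$ [1, 4] | exactly $e$ |
| XOS | $8/7$ [1] | $O(\log\log m)$ [6] | no constant |
| subadditive | $8/7$ [1] | $O((\log\log m)^3)$ [1, 5] | no constant |
| single-minded, multi-unit | $6/5$ [1] | $400$ [1] | at most $6.3$ |

A valuation is XOS if it is a maximum of nonnegative additive functions. The mechanism of Rubinstein and Singla [6] uses sequential posted prices and is therefore universally OSP. The recent paper [7] settles the randomized OSP ratio in a different setting, binary single-parameter allocation.

Let $\varphi_n$ be the optimal success probability in the classical secretary problem with $n$ candidates. Thus $\varphi_2=\varphi_3=1/2$, $\varphi_n>1/e$, and $\varphi_n\to1/e$.

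**Theorem 1.** For $n$ additive bidders and any number of items, some universally OSP mechanism satisfying IR and NNT has ratio $1/\varphi_n$. For every $n$ and every $\rho<1/\varphi_n$, there is an $m$ for which no universally OSP mechanism has ratio $\rho$.

**Theorem 2.** For every large $n$ there is an $m$ such that every universally OSP mechanism for $n$ XOS bidders and $m$ items has ratio $\Omega((\log n)^{1/3})$.

**Theorem 3.** For every $\rho<e$ there are $n,m$ such that no universally OSP mechanism satisfying IR and NNT has ratio $\rho$ for unit-demand bidders.

**Theorem 4.** For multi-unit auctions with single-minded bidders whose values and demands are private, some universally OSP mechanism satisfying IR and NNT has ratio $1+1/(1-2\ln\frac32)<6.3$.

The lower bounds make no computational assumptions. Those in Theorems 1 and 2 do not need IR or NNT either. Theorem 2 also rules out a constant ratio for universally truthful XOS auctions in the secretary model, where each bidder's bundle and payment are fixed on arrival.

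The number of items in Theorem 2 is enormous, so the optimal dependence on $m$ remains open. So do the submodular case and the exact multi-unit ratio.

## 2. Preliminaries

As in [1], a deterministic mechanism is a game tree together with a strategy for each bidder. A bidder's *outcome* is her bundle and payment.

For lower bounds we restrict to a finite product domain of valuations, called *types*, and delete unreachable nodes. The profiles passing through a node $u$ form a product $\prod_iV_i(u)$. We use only the following consequence of OSP [1, 3].

**(O)** Suppose $i$ moves at $u$, and profiles $t,t'$ pass through $u$ and continue to different children. Then type $t_i$ weakly prefers $i$'s outcome at $t$ to $i$'s outcome at $t'$.

Taking $t_{-i}=t'_{-i}$ gives truthfulness. For upper bounds, note that a truthful mechanism is OSP if each bidder moves once and that move fixes her outcome.

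To prove a lower bound $1/\alpha$, it suffices to give a finitely supported distribution on which every deterministic mechanism has $\mathbb E[\text{welfare}]\le\alpha\,\mathbb E[\mathrm{OPT}]$.

A *menu* is a finite nonempty set of outcomes. An element is *$\delta$-optimal* if its utility is within $\delta$ of the best. We use the Efron–Stein inequality in this form: a function of $M$ independent variables that changes by at most $c$ in each variable has variance at most $Mc^2/2$.

## 3. OSP mechanisms are nearly sequential

Let $(v_1,\dots,v_n)$ be a finitely supported random profile with all bundle values in $[0,\Delta]$. The bidders may be correlated. Take $M$ independent copies on disjoint item sets, and let $t_i$ be the sum of bidder $i$'s $M$ valuations.

**Lemma 5.** Fix a deterministic OSP mechanism. For $S\subseteq[n]$ and $i\notin S$, there are menus $P_{S,i}$ depending only on $t_S$, and random variables $\delta_{S,i}\ge0$ with $\mathbb E\delta_{S,i}\le6\Delta\sqrt M$, with the following property. At every profile, the bidders can be ordered so that each bidder $i$ receives a $\delta_{S,i}$-optimal element of $P_{S,i}$, where $S$ is her set of predecessors.

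*Proof.* Fix $S$ and $t_S$. Let $\mu_j$ be the conditional law of $t_j$. It is a product measure over the copies, and a point mass if $j\in S$.

The *spine* is the path from the root that always takes a child $u'$ maximizing $\mu_j(V_j(u'))$, where $j$ is the mover. An *exit of $i$* is a child, off the spine, of a spine node where $i$ moves. Let $P_{S,i}$ consist of $i$'s outcomes at the end of the spine and at all leaves at or below her exits.

Build the order starting from $S=\emptyset$. The next bidder is the one whose move first takes the true play off the spine of $S$. She is not in $S$, since the spine follows the true moves of $S$. If the true play never leaves the spine, choose any bidder outside $S$.

For the exits $u'$ of $i$, the sets $V_i(u')$ are disjoint and have measure at most $1/2$. If $t_i$ lies in one of them, let $h$ be its Hamming distance, counted in copies, to the complement of that set. Otherwise let $h=0$. Put $\delta_{S,i}=2\Delta h$.

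By repeatedly merging the two lightest sets, we obtain at most three groups, each of measure at most $1/2$. Let $f$ be the distance to the complement of one group. It vanishes with probability at least $1/2$. So, with $f'$ an independent copy,
$$\mathbb Ef^2\le\mathbb E(f-f')^2=2\operatorname{Var}f\le M.$$
Since $h$ is at most the sum of these distances, $\mathbb Eh\le3\sqrt M$.

Finally, let $o^*$ be $i$'s true outcome, which lies in $P_{S,i}$, and let $o\in P_{S,i}$. If the leaf of $o$ is not under an exit taken by the true play, it separates from the true play at a move of $i$. By (O), $t_i$ then weakly prefers $o^*$ to $o$.

Otherwise both leaves lie under the same exit $u'$. Choose $t_i'\notin V_i(u')$ at distance $h$ from $t_i$, and let $o'$ be its outcome against $t_{-i}$. This play leaves the path to $u'$ at a move of $i$. By (O), $t_i$ weakly prefers $o^*$ to $o'$, and $t_i'$ weakly prefers $o'$ to $o$. The two valuations differ by at most $\Delta h$ on every bundle. So $t_i$ gains at most $2\Delta h$ from $o$ over $o^*$. ∎

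Our items will have independent, identically distributed *kinds*. The *density* of a kind $\sigma$ in a bundle $X$ is
$$d_X(\sigma)=\frac{\text{number of items of kind }\sigma\text{ in }X}{\text{expected number of items of kind }\sigma}.$$
If a menu cannot distinguish two kinds, then the bidder takes the more valuable kind at least about as densely.

**Lemma 6.** Among $m$ items, let the kinds $\sigma\ne\sigma'$ have probabilities $p,p'>0$. Let $J$ be the set of items of these two kinds, and for $j\in J$ let the label $\beta_j$ indicate kind $\sigma'$. Condition on $J$ and on any further data independent of the labels given $J$.

Suppose there is then a fixed finite set of choices $c$, with bundles $X_c$ and objective values $F(c,\beta)$. Suppose that raising $\beta_j$ leaves $F(c,\beta)$ unchanged if $j\notin X_c$, and increases it by an amount in $[1/m,K/m]$ if $j\in X_c$. Then with probability at least $1-2K/(\delta\sqrt m)$, every $\delta$-optimal choice satisfies
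$$d_{X_c}(\sigma)-d_{X_c}(\sigma')\le2\delta(1/p+1/p').$$

*Proof.* The labels are independent with mean $q=p'/(p+p')$. Put
$$T(c,\beta)=\frac1m\sum_{j\in X_c\cap J}(\beta_j-q)=\frac{d_{X_c}(\sigma')-d_{X_c}(\sigma)}{1/p+1/p'}.$$
Let $U=\max_cF$ and $U'=\max_c(F-T)$.

We claim $\mathbb EU'\le\mathbb EU$. Subtract the terms of $T$ one item at a time. With the other labels fixed, the maximum before step $j$ has the form $\max\{A,B(\beta_j)\}$. Here $A$ comes from choices without $j$, and $B(1)\ge B(0)+1/m$. Subtracting $(\beta_j-q)/m$ from $B$ preserves its mean and brings its two values closer together. By convexity, the expected maximum does not increase.

Both $U$ and $U'$ have standard deviation at most $K/\sqrt m$. So $U'\le U+\delta$ with the stated probability, by Markov's inequality. In that case a $\delta$-optimal $c$ has $U-\delta-T(c,\beta)\le U+\delta$, as required. ∎

The next lemma transfers a property of menus in one market to OSP mechanisms on many copies.

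**Lemma 7.** In the setting of Lemma 5, let each copy be determined by a random state. For each state and each pair $(S,i)$, declare some bundles *bad*. Let $\eta>0$. Suppose that for every single-copy menu depending only on $v_S$, the probability that some $\eta$-optimal outcome for $v_i$ has a bad bundle is at most $\gamma$.

Then the expected fraction of copies in which some bidder receives a bad bundle, with $S$ her set of predecessors, is at most $n2^n\bigl(\gamma+6\Delta/(\eta\sqrt M)\bigr)$.

*Proof.* Fix $(S,i)$. Let $U$ be $i$'s best utility in $P_{S,i}$. Let $U^+$ be her best utility if she also gets a bonus $\eta$ for each copy in which her bundle is bad.

Add the bonuses one copy at a time. Condition on all other copies, and absorb their values and bonuses into the prices. This gives a single-copy menu depending only on $v_S$ in the current copy. The new bonus raises the maximum by at most $\eta$, and it does so only if a bad bundle is $\eta$-optimal. Thus $\mathbb E[U^+-U]\le M\eta\gamma$.

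When $S$ is $i$'s set of predecessors, her number of bad copies is at most $(U^+-U+\delta_{S,i})/\eta$. Sum over all pairs $(S,i)$. ∎

## 4. Additive bidders: proof of Theorem 1

**Upper bound.** We run the standard secretary auction (cf. [15]) on all items at once. Approach the bidders in random order, and sell nothing until the optimal secretary cutoff. Each later bidder buys every unsold item on which she outranks all her predecessors, with ties broken by index. She pays the highest earlier value for it, or zero if there is none.

This is a utility-maximizing purchase at posted prices. So the mechanism is universally OSP and satisfies IR and NNT. Each item goes to its top bidder with probability $\varphi_n$.

**Lower bound.** We use the solution of the game of googol (Ferguson [8]; see also Gnedin [9]). For every $n$ and $\varepsilon>0$, there is an exchangeable sequence of $n$ almost surely distinct reals on which no stopping rule selects the maximum with probability above $\varphi_n+\varepsilon$.

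Round this sequence monotonically to a sequence $\xi$ in $\{2,4,\dots,H\}^n$, finely enough that ties have probability at most $\varepsilon$. No randomized stopping rule selects a unique maximum of $\xi$ with probability above $\varphi_n+\varepsilon$.

Obtain $\xi^-$ by subtracting $1$ from the maximum when it is unique. Let $\pi$ be the law of $\xi^-$, mixed with weight $\varepsilon$ with the uniform law on $[H]^n$. Let $L=1/\varepsilon\ge2$.

Each item independently has kind $z\in[H]^n$ with probability $\pi(z)L^{-\max z}$, and is otherwise worthless. Bidder $i$ values an item of kind $z$ at $L^{z_i}/m$. Thus $\mathbb E[\mathrm{OPT}]=1$.

Apply Lemma 5 with the items as copies, so that $\mathbb E\delta_{S,i}=O(m^{-1/2})$. Apply Lemma 6 to every menu $P_{S,i}$ and every pair $z,z'$ with $z_S=z'_S$ and $z_i'>z_i$. This is valid because the labels do not affect $t_S$.

Rename the bidders $1,\dots,n$ in the resulting order, which leaves $\pi$ unchanged. Write $d_k$ for the densities of bidder $k$'s bundle. With probability $1-o(1)$ as $m\to\infty$:

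* $\sum_kd_k(z)\le1+\varepsilon$ for every $z$, by the law of large numbers;
* $d_k(z')\ge d_k(z)-\varepsilon$ whenever $z'_{<k}=z_{<k}$ and $z'_k>z_k$.

On this event, define
$$q_k(z_1,\dots,z_k)=\max\{d_k(y):y_{<k}=z_{<k},\ y_k<z_k\},$$
with $\max\emptyset=0$. Then $\sum_kq_k(z_{\le k})\le1+(n+1)\varepsilon$ for every $z$. After division by $1+(n+1)\varepsilon$, the $q_k$ are therefore the stopping probabilities of a randomized stopping rule.

If $\xi$ has its unique maximum at $k$, then $d_k(\xi^-)\le q_k(\xi_{\le k})$. Hence the welfare is
$$\sum_z\pi(z)\sum_kd_k(z)L^{z_k-\max z}\le\varphi_n+O(n\varepsilon).$$
Here ties, the uniform component and non-maximal bidders each contribute $O(\varepsilon)$. Welfare never exceeds $L^H$, so the exceptional event contributes $o(1)$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 5. XOS bidders: proof of Theorem 2

Items will have *owners* who value them highly. Other bidders make low bids on them. These bids have negligible total value, but they can take items away from their owners.

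A bidder's low bids depend on which of her own items she receives. That pattern reveals whose reports were used to select those items, and she switches to bids that these reports do not predict. The approach is inspired by lower bounds in adaptive data analysis [11].

### 5.1 A finite inequality

Let $n$ be large and $\varepsilon=1/(4n)$. A *kind* consists of an owner $o\in[n]$, a flag (*ordinary* or *probe*), a level $r\ge1$, and levels $\ell_Y\in\{0,\dots,r-1\}$ for all nonempty $Y\subseteq[n]$.

We define a law $\pi$ on kinds and consider only kinds in its support. The owner is uniform and independent of everything else. The flag is "probe" with probability $1/n$.

**Ordinary kinds.** Draw independent priorities $p_w$ uniformly from $[2n]$. Put $x(Y)=\sum_{w\in Y}n^{p_w}$, which is at most $Q=n^{2n+1}$. Independently draw $0=y(0)<\dots<y(Q)$. The gaps $y(t)-y(t-1)$ are independent and uniform on $\{2,\dots,G_t+1\}$, where
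$$G_t=2n\Bigl(3+\sum_{t<t'\le Q}(G_{t'}+1)\Bigr).$$
Set $\ell_Y=y(x(Y))$ and $r=y(Q)+1$.

**Probes.** Let $H$ be the largest ordinary $r$ plus $2n+1$. Draw $r$ uniformly from $[H]$. Then draw the $\ell_Y$ independently and uniformly from $\{0,\dots,r-1\}$.

Let $Z\subseteq S$ and $i\notin S$. Call $(\sigma,\sigma')$ an *$(S,i,Z)$-pair* if all of the following hold:

* $\sigma$ is owned by $i$, and the owner of $\sigma'$ is not in $S$;
* the two kinds agree on $\ell_Y$ for all $Y\subseteq S$;
* either $\ell_{Z\cup\{i\}}(\sigma')>r(\sigma)$, or $\sigma'$ is owned by $i$ and $r(\sigma')>r(\sigma)$.

**Lemma 8.** Suppose numbers $d_k(\sigma)\ge0$ and sets $Z_k\subseteq[k-1]$, for $k\in[n]$, satisfy:

* **(F)** $\sum_kd_k(\sigma)\le1+\varepsilon$ for every $\sigma$.
* **(M)** $d_k(\sigma')\ge d_k(\sigma)-\varepsilon$ for every $([k-1],k,Z_k)$-pair.
* **(J)** $|d_k(\sigma)-d_k(\sigma')|\le\varepsilon$ for probes owned by $k$ that differ only in levels $\ell_Y$ with $Y\subseteq[k-1]$ and $Y\not\subseteq Z_k$.

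Then $\sum_\sigma\pi(\sigma)d_{o(\sigma)}(\sigma)=O((\log n)^{-1/3})$.

*Proof.* Put $Y_k=Z_k\cup\{k\}$. Let $q_k(\ell,z)$ be the maximum of $d_k(\sigma)$ over kinds $\sigma$ that are owned by $k$, have $r(\sigma)\le z$, and agree with $\ell$ on the subsets of $Z_k$. An empty maximum is $0$. So $q_k$ lies in $[0,2]$, is nondecreasing in $z$, and depends on $\ell$ only through the subsets of $Z_k$.

Let $a_k=\mathbb E\,q_k(\ell,r)$ for ordinary $(r,\ell)$, and let $\alpha=\frac1n\sum_ka_k$. The sum in the lemma is at most $\alpha+2/n$.

*Step 1: records.* Let $\ell$ be any vector with entries in $\{0,\dots,H-1\}$. Call $k$ a *record* if $\ell_{Y_k}\ge\ell_Y+2$ for all nonempty $Y\subseteq[k-1]$. We claim
$$\sum_{k\text{ record}}q_k(\ell,\ell_{Y_k}-2)\le2.\tag{1}$$
Let $\sigma^*$ be the probe with owner $n$, level $H$ and vector $\ell$. For a record $k$ with a nonzero term, start from a kind attaining that term and make three changes.

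1. Make it a probe and raise $r$ to $\ell_{Y_k}-1$.
2. Replace its levels on subsets of $[k-1]$ by those of $\ell$. The result is a valid probe because $k$ is a record.
3. Replace it by $\sigma^*$.

By (M), (J) and (M) respectively, each change lowers $d_k$ by at most $\varepsilon$. Applying (F) to $\sigma^*$ proves (1).

*Step 2: antichains.* Define a partial order by $k\prec k'$ if $Y_k\subseteq Z_{k'}$. Let $I$ be an antichain. Draw an ordinary $(r,\ell)$, and reset $\ell_{Y_k}=r+2k$ for each $k\in I$. Every $k\in I$ is now a record, and no subset of $Z_k$ was changed. Taking expectations in (1) gives
$$\sum_{k\in I}a_k\le2.\tag{2}$$

*Step 3: lowering the level.* For ordinary $(r,\ell)$, put $\tilde q_k=q_k\bigl(\ell,\,y(x(Z_k)+1)-2\bigr)$. We claim $\mathbb E\tilde q_k\ge a_k-1/n$.

Condition on the priorities, let $t=x(Z_k)+1\le Q$, and condition on every gap except the $t$-th. The function $q_k(\ell,\cdot)$ is now fixed, and $y(t)$ is uniform on $G_t$ consecutive integers. The difference $r-(y(t)-2)$ is a constant, at most $G_t/(2n)$. Such a shift changes the mean of a monotone $[0,2]$-valued function by at most $1/n$.

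*Step 4: chains.* Let $k_1\prec\dots\prec k_N$, and put $t_i=|Y_{k_i}|$. Fix $j\le N$. Draw an ordinary $\ell$, and reset $\ell_Y=0$ for all $Y\not\subseteq Y_{k_j}$.

Let $i\le j$. Suppose $k_i$ has strictly higher priority than everyone in $W=Y_{k_j}\setminus Y_{k_i}$. Then $x(\{k_i\})>x(W)$, so $k_i$ is a record. Its term in (1) is at least $\tilde q_{k_i}$.

This event has probability at least $\frac1{|W|+1}-\frac1{2n}\ge\frac1{2(t_j-t_i+1)}$. It is independent of $\tilde q_{k_i}$, which depends only on $y$ and the priorities in $Z_{k_i}$. Hence
$$\sum_{i\le j}\frac{\mathbb E\tilde q_{k_i}}{t_j-t_i+1}\le4.\tag{3}$$

*Step 5: conclusion.* We may assume $\alpha\ge n^{-1/4}$. At least $\alpha n/4$ indices have $a_k\ge\alpha/2$. By (2), antichains among them have size at most $4/\alpha$. By Dilworth's theorem, they contain a chain of length $N\ge\alpha^2n/16$. On this chain, $\mathbb E\tilde q_k\ge\alpha/4$.

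For $0\le g\le N/2$ we have $\sum_{i\le N-g}(t_{i+g}-t_i+1)\le(g+1)n$. Summing (3) over $j$ and applying Cauchy–Schwarz for each $g$ gives
$$\frac{16N}{\alpha}\ge\sum_{i\le j}\frac1{t_j-t_i+1}\ge\sum_{0\le g\le N/2}\frac{(N/2)^2}{(g+1)n}\ge\frac{N^2}{4n}\ln\frac N2 .$$
Thus $\alpha^3\ln(\sqrt n/32)\le1024$. ∎

### 5.2 The valuations

We now build a random market that forces (F), (M) and (J). It has $B=n^3$ disjoint *bands* of items.

**Parameters.** Choose an integer $D$ with $2\sqrt{20H^{2^n}/D}\le\varepsilon$, and let $C=(1+BD^2n)^n$. Then, for $b=B,B-1,\dots,1$, choose integers $L_b,m_b,N_b$ in this order. Each is sufficiently large in terms of all earlier choices. Finally choose $\eta>0$ sufficiently small.

**Items.** Band $b$ has $m_b$ items. Each independently has kind $\sigma$ with probability $\pi(\sigma)L_b^{-r(\sigma)}$. Otherwise it has no owner and $\ell\equiv0$. Put $\operatorname{val}_b(z)=L_b^z/m_b$ for $z\ge1$, and $\operatorname{val}_b(0)=0$.

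**Secrets and keys.** Each bidder $w$ has an independent uniform *secret* $s_w^b\in[N_b]$ for each band. Her *key* in band $b$ is
$$\kappa_w^b=(s_w^{b+1},\dots,s_w^B)\in\mathcal K_b=\textstyle\prod_{c>b}[N_c].$$

**Tags.** Each probe in band $b$ carries a *tag* $\tau$. It has an entry $\tau(Y,g)$ for every nonempty $Y$ and every $g\in\mathcal K_b^Y$. The entry at $g=(\kappa_w^b)_{w\in Y}$ is $\ell_Y$. All other entries are independent and uniform in $\{0,\dots,r-1\}$.

Equivalently, we may draw the whole tag uniformly, independently of the secrets, and read $\ell$ from it. Let $\nu_b$ be the law of $(r,\tau)$ when $r$ is uniform on $[H]$. Note that $\nu_b$ is fixed before $L_b$ is chosen.

**Tables.** For each $b$, $w$ and $Z\subseteq[n]\setminus\{w\}$, there is a table $A_{w,Z}^b$. It has an entry in $\{0,\dots,H\}^{m_b}$ for every $g\in[N_b]^Z$. The *true entry*, at $g=(s_z^b)_{z\in Z}$, lists the levels $\ell_{Z\cup\{w\}}$ of the items in the band. All other entries are independent and uniform.

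The *data* of bidder $w$ are her tables, together with the flags, levels $r$ and tags of the items she owns. Her valuation depends only on these data.

**Lists.** A *list* for band $b$ is a set $\Gamma\subseteq[n]\times\mathcal K_b$ of guessed keys. For a function $f(r,\tau)$, let $\mathbb E[f\mid\Gamma]$ be its conditional expectation under $\nu_b$, given $r$ and all entries $\tau(Y,g)$ such that $(z,g_z)\in\Gamma$ for every $z\in Y$.

A *list system* $\Lambda$ consists of lists $\Lambda_{b,t}$ for band $b$ of size at most $tn$, for all $b\in[B]$ and $t\in[D]$. It *unlocks* $(Z,g)$ in band $b$ if, for every $z\in Z$, some list of a band before $b$ contains a guess for $z$ whose band-$b$ component is $g_z$. At most $C$ pairs are unlocked in each band.

**Valuations.** For a bundle $X$, let $X_b$ be its part in band $b$. Let $f_X^b(r,\tau)$ be the number of $w$'s probes in $X_b$ with level $r$ and tag $\tau$, divided by the expected number of such probes in the band. Define $v_w(X)=\max_\Lambda v_w(X,\Lambda)$, where
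$$
\begin{aligned}
v_w(X,\Lambda)=\sum_b\Bigl[&\sum_{j\in X_b\text{ owned by }w}\operatorname{val}_b(r_j)
+\frac1{n^2D}\sum_{t=1}^D\bigl\|\mathbb E[f_X^b\mid\Lambda_{b,t}]\bigr\|\\
&+\sum_{(Z,g)\text{ unlocked in }b}\min\Bigl\{\frac2{L_b},\sum_{j\in X_b}\operatorname{val}_b\bigl(A_{w,Z}^b(g)_j\bigr)\Bigr\}\Bigr].
\end{aligned}
$$
The norm is that of $L^2(\nu_b)$. We call the three parts the *owner*, *tag* and *bid* terms.

These valuations are XOS. Owner terms are additive. Bid terms are budget-additive, hence XOS. Each norm is the maximum of the additive functions $X\mapsto\langle f_X^b,\psi\rangle$, over nonnegative unit vectors $\psi$ measurable with respect to the conditioning. Finally, XOS is closed under sums and maxima.

A state of the market is *regular* if, in every band, the following counts are within a factor $1\pm\varepsilon$ of their expectations: the number of items of each kind, and the number of probes with each $(o,r,\tau)$. For large $m_b$, this has probability at least $1/2$.

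In a regular state, every allocation satisfies (F) in every band. Also $f_X^b\le2$, and every true entry in band $b$ has total value at most $2/L_b$. **Our single-copy distribution is this market conditioned on regularity.**

For each state, bidder $w$ and bundle $X$, fix a maximizing $\Lambda$. Let $Z_w^b(X)$ be the set of $z$ such that $(z,\kappa_z^c)$ occurs in a list of some band $c\le b$. These sets increase with $b$, starting from $Z_w^0=\emptyset$. Write $d_X^b$ for densities in band $b$.

### 5.3 Property (J)

**Lemma 9.** In a regular state, let $\sigma,\sigma'$ be probes owned by $w$ that have the same $r$ and agree on all $Y\subseteq Z_w^b(X)$. Then $|d_X^b(\sigma)-d_X^b(\sigma')|\le\varepsilon$.

*Proof.* We use an energy-increment argument. Let $f=f_X^b$, and let $e_t$ be the maximum of $\|\mathbb E[f\mid\Gamma]\|$ over lists of size at most $tn$. Since $0\le e_t\le2$, some $t<D$ has $e_{t+1}-e_t\le2/(D-1)$.

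Let $\Gamma=\Lambda_{b,t}$. All bid terms together are at most $2BC/L_B\le1/(nD)^2$. So optimality of $\Lambda$ gives $\|\mathbb E[f\mid\Gamma]\|\ge e_t-1/D$.

Let $\Gamma^*$ be the list of the $n$ true keys. By Pythagoras,
$$\bigl\|\mathbb E[f\mid\Gamma\cup\Gamma^*]-\mathbb E[f\mid\Gamma]\bigr\|^2\le4\Bigl(\frac2{D-1}+\frac1D\Bigr)\le\frac{20}D.$$
Now apply the contraction $\mathbb E[\,\cdot\mid\Gamma^*]$. Tag entries are independent given $r$, so
$$\bigl\|\mathbb E[f\mid\Gamma^*]-\mathbb E[f\mid\Gamma\cap\Gamma^*]\bigr\|^2\le20/D.$$
The first function is exactly $d_X^b$ on $w$'s probe kinds. The second depends only on $r$ and the levels $\ell_Y$ with $Y\subseteq Z_w^b(X)$. Every value of $(r,\ell)$ has probability at least $H^{-2^n}$. By the choice of $D$, the two functions differ pointwise by at most $\varepsilon/2$. ∎

### 5.4 Property (M)

Call $X$ *bad* for $(S,i)$ if $d_X^b(\sigma')<d_X^b(\sigma)-\varepsilon$ for some band $b$ and some $(S,i,Z_i^{b-1}(X)\cap S)$-pair $(\sigma,\sigma')$.

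**Lemma 10.** For every menu depending only on $v_S$, the probability that some $\eta$-optimal outcome for $v_i$ has a bad bundle is at most $4^{-n}$.

*Proof.* We bound the unconditioned probability that the state is regular and such an outcome exists. Conditioning at most doubles this probability. Extend the menu rule arbitrarily to all possible data.

Fix a band $b$, a set $Z\subseteq S$, and an $(S,i,Z)$-pair $(\sigma,\sigma')$. The number of such tuples depends only on $n$. So it suffices to show that each tuple witnesses badness with arbitrarily small probability.

*Step 1: simplify the objective.* A *choice* is an outcome from the menu together with a list system that unlocks the true entry of $A_{i,Z}^b$. Its objective $F$ is $v_i(X,\Lambda)$ minus the price, with two changes. We delete the bid terms of bands before $b$, and we remove the cap $2/L_b$ from the term of that true entry.

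In a regular state, removing the cap has no effect. The deleted terms total at most $2BC/L_{b-1}$, or zero if $b=1$. Put
$$\delta=\tfrac14\varepsilon L_b^{-H}\min_{\sigma''}\pi(\sigma'').$$
The parameters $L_{b-1}$ and $\eta$ are chosen after $\delta$ is fixed. So an $\eta$-optimal bundle whose badness is witnessed by our tuple gives a $\delta$-optimal choice with $d_X^b(\sigma)-d_X^b(\sigma')>\varepsilon$. Let $\mathcal E$ be the event that such a choice exists.

The event $\mathcal E$ is determined by the following variables, which we *keep*:

* the data of $S$;
* the data of $i$, except her tables in bands before $b$;
* the kinds in band $b$;
* the secrets of $S$, and all secrets of bands after $b$.

*Step 2: erase hidden entries.* Call a kept table $A_{w,Z'}^c$ *hidden* if $c\le b$ and $Z'\not\subseteq S$. We claim that replacing all hidden tables by independent uniform tables changes the law of the kept variables by arbitrarily little in total variation.

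Make the replacement for $c=1,\dots,b$ in turn. At step $c$, consider $s=(s_z^c)_{z\notin S}$, and think of the tags as generated first. Apart from positions in the hidden tables of band $c$, the vector $s$ affects only the levels $\ell_Y$ with $Y\not\subseteq S$ of probes in earlier bands. These levels occur only in tables that were already replaced or were not kept.

So $s$ remains uniform after conditioning on all other kept variables and on the contents of the true entries in band $c$. Under this conditioning, the likelihood ratio of band $c$'s hidden tables against uniform tables is the average over $s$ of $R_s$, the likelihood ratio given $s$.

Under the uniform law, $R_s$ has mean $1$ and is bounded by a number $\bar R$ depending only on $n,H,m_c$. If $s$ and $s'$ differ in every coordinate, then $R_s$ and $R_{s'}$ involve disjoint entries and are independent. The average therefore has variance at most $\bar Rn/N_c$. Since $N_c$ is chosen after $m_c$, the claim follows.

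*Step 3: apply Lemma 6.* Work with the replaced tables. Let $J$ be the set of band-$b$ items of kind $\sigma$ or $\sigma'$. Condition on:

* $J$, the kept secrets, and the kept data of all other bands;
* all uniform table entries in band $b$;
* the kinds and tags of band-$b$ items outside $J$;
* for each $j\in J$, the tag it would have under each label.

The labels remain independent. No item of $J$ is owned by a member of $S$, and the two kinds agree on subsets of $S$. Hence $v_S$, the menu and the set of choices are fixed.

Switch an item $j$ from $\sigma$ to $\sigma'$. This does not affect choices whose bundle omits $j$. Now suppose the bundle contains $j$. Let $z=\operatorname{val}_b(r(\sigma))\ge1/m_b$, and let $\nu_{\min}$ be the smallest atom of $\nu_b$. Removing the item's old contribution loses at most:

* $z$ from the owner terms;
* $z\,\nu_{\min}^{-1/2}$ from the tag terms, since one probe adds $n^2z/\nu_b(r,\tau)$ to one value of $f_X^b$;
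* $2^nz$ from the bid terms, since only true entries change, and their old levels are below $r(\sigma)$.

Adding its new contribution gains at least $L_bz$, through either the owner term or the uncapped bid term. For $L_b\ge2+\nu_{\min}^{-1/2}+2^n$, the net gain is at least $1/m_b$. It is at most $K/m_b$, where $K=L_b^{H+1}$.

Both kinds have probability at least $4\delta/\varepsilon$. So Lemma 6 bounds the probability of $\mathcal E$ by $2K/(\delta\sqrt{m_b})$. This is arbitrarily small, because $m_b$ is chosen after $L_b$. ∎

### 5.5 Completing the proof

Take $M$ independent copies of the market and any deterministic OSP mechanism. By Lemmas 7 and 10, for large $M$ the expected fraction of copies containing a bad bundle is at most $1/n$.

In each copy, the owner terms of all bidders total at most $2$ per band. The tag terms total at most $2B/n$, and the bid terms at most $1$. So the welfare is at most $5B$. Giving items to their owners yields at least $B/2$.

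Consider a copy with no bad bundle. Rename the bidders in the order of Lemma 5, which leaves $\pi$ unchanged. Let $X^k$ be bidder $k$'s bundle in this copy.

The $n$ sets $Z_k^b(X^k)$ increase with $b$. So in all but $n^2$ bands, $Z_k^b(X^k)=Z_k^{b-1}(X^k)$ for every $k$. In such a band, put $Z_k=Z_k^b(X^k)\cap[k-1]$. Regularity gives (F), the absence of bad bundles gives (M), and Lemma 9 gives (J).

The owner terms of this band total exactly $\sum_\sigma\pi(\sigma)d_{o(\sigma)}(\sigma)$. By Lemma 8 this is $O((\log n)^{-1/3})$. The exceptional bands contribute at most $2n^2=2B/n$.

The expected welfare is thus $O(MB(\log n)^{-1/3})$, while $\mathrm{OPT}\ge MB/2$. ∎

## 6. Unit-demand bidders: proof of Theorem 3

Unit-demand valuations are not closed under sums, so we need a different argument. Fix a small $\varepsilon$ with $1/\varepsilon$ an integer. Put $L=\varepsilon^{-2}$ and $H=\varepsilon^{-3}$.

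For $h\in[H]$, the *simple type* $(a,h)$ values item $a$ at $L^h$ and all other items at zero. Our domain consists of the simple types and the pointwise maxima of two simple types. By IR and NNT, a simple type that does not receive its item has utility zero.

### 6.1 Reduction to ascending questions

The next lemma is in the spirit of the clock and millipede characterizations in [2, 12].

**Lemma 11.** On profiles of simple types, a deterministic OSP mechanism satisfying IR and NNT can be simulated by adaptive questions "is $t_i=(a,h)$?", asked until every bidder is identified. Some questions are marked *accepting* when they are asked, and the following hold.

1. For each $i$ and $a$, the questions come in the order $h=1,2,\dots$.
2. A bidder who answers yes to an accepting question receives her item.
3. Every bidder with positive utility is identified by an accepting question.

*Proof.* Call $\tau=(a,h)\in V_i(u)$ *live* at $u$ if both of the following hold:

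* some leaf under $u$ gives $i$ the item $a$ at a price below $L^h$ (a *cheap leaf*);
* in some profile through $u$ with $t_i=\tau$, bidder $i$ does not receive $a$ (a *losing profile*).

Applying (O) to the losing profile gives the following fact.

$(*)$ A leaf that departs from $\tau$'s messages at a move of $i$, at or before $u$, gives $\tau$ utility at most $0$.

In particular, cheap leaves follow $\tau$'s messages up to and including $u$.

*Claim A.* If $(a,h)$ is live at $u$ and $g>h$, then $(a,g)$ sends the same messages as $(a,h)$ up to and including $u$.

Otherwise, consider the first disagreement. By $(*)$, type $(a,g)$ then gets utility at most $L^g-L^h$. A cheap leaf would give it more, contradicting (O).

*Claim B.* If $i$ moves at $u$, then all her live types send the same message.

Suppose live types $\tau,\tau'$ disagree, and let $v=\max(\tau,\tau')$. At any leaf, the utility of $v$ is the larger of the two utilities. If $v$ left the path to $u$, it would get at most $0$ by $(*)$, although cheap leaves give it positive utility. So $v\in V_i(u)$ by (O).

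At $u$, the message of $v$ differs from that of one of the two types, say $\tau'$. Compare with the cheap leaf of $\tau'$. By (O), $v$ has positive utility in every profile through $u$. By $(*)$, these outcomes give $\tau'$ at most $0$, so they give $\tau$ positive utility. Then $\tau$ gains by imitating $v$ in its losing profile. This contradiction proves Claim B.

Call $(a,g)$ *open* at $u$ if $(a,h)$ is live for some $h\le g$. By the two claims, all open types lie in $V_i(u)$ and send the same message. A type open at a node is open at its parent, and no type is open at a leaf.

At each node, ask each unidentified bidder about all her non-open types not yet asked, in increasing order of level, stopping if she says yes. Afterwards every unidentified bidder has an open type, so the next message is known.

Mark a question accepting if its type has no losing profile through the current node. Properties 1 and 2 follow. If a non-accepting question is answered yes, the type has a losing profile but is not live. So it has no cheap leaf, which gives property 3. ∎

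### 6.2 The distribution

Let $n=\lfloor\varepsilon m\rfloor$. Terms $o(\cdot)$ refer to $m\to\infty$ with $\varepsilon$ fixed, uniformly over mechanisms.

Draw independent heights $\theta_a\in[H]$ with $\Pr[\theta_a=h]=cL^{-h}$, where $c$ is the normalizing constant. Given the heights, draw the bidders' types independently and uniformly from the *support* $\{(a,h):h\le\theta_a\}$.

Call a bidder *late* if fewer than $m^{3/4}+H$ support types remain unasked for her just before she is identified. Given the heights and the other types, her sequence of questions is fixed until she says yes. So she is late with probability at most $(m^{3/4}+H)/m$. The expected number of late bidders is $o(m)$.

Fix an item $a$ and all other heights. Let $T_0$ be the set of support types for the other items, let $N=|T_0|$, and let $\lambda=n/N$. With probability $1-o(1)$ we have $m-1\le N\le2m$. We assume this from now on, so $\lambda\in[\varepsilon/3,2\varepsilon]$.

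Let $\mathbb P_h$ be the law given $\theta_a=h$. Let $W_h$ be the $\mathbb P_h$-probability that a bidder of type $(a,h)$ receives $a$. Let $W_h^+$ be the probability that this happens with positive utility.

If we raise the winner's level from $h$ to $h+1$, she gets positive utility by IR and truthfulness. This map on profiles is injective, since she becomes the only bidder of type $(a,h+1)$. Hence, for $h<H$,
$$W_h\le e^\lambda W_{h+1}^+.\tag{4}$$

### 6.3 The potential

For a history $u$ of questions and answers, let $R_i$ be the number of types in $T_0$ not yet asked of $i$. Call $i$ *$h$-active* if she is unidentified, $R_i\ge m^{3/4}$, and $(a,h)$ has not been asked of her. Put
$$x_h(u)=\sum_{i\ h\text{-active}}\frac1{\lambda(R_i+H)}.$$
By property 1, an $h$-active bidder is $g$-active for every $g>h$.

Let $\mathcal A_h$ be the set of histories $u$ with $\mathbb P_h(u)>0$ such that:

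* no accepting question about $a$ has yet been answered yes;
* the next question is an accepting question about $(a,h)$, put to an $h$-active bidder $i$.

Give such a history the weight $\mu(u)=\mathbb P_h(u)/(\lambda(R_i+H))$. By properties 2 and 3,
$$W_h^+\le(1+o(1))\,\lambda\,\mu(\mathcal A_h)+\mathbb P_h[\text{some late bidder wants }a].\tag{5}$$

**Lemma 12.** $\displaystyle\sum_{h\le H-\varepsilon^{-2}}\mu(\mathcal A_h)\le(1/e+O(\varepsilon))H$ for large $m$.

*Proof.* Our potential comes from the dual of the secretary linear program of Buchbinder, Jain and Singh [10]. For $x\ge0$, let $s=\max\{1-x,1/e\}$ and $\Phi(x)=-s\ln s$. Then $\Phi$ is concave and nondecreasing, $0\le\Phi\le1/e$, and $\Phi'(x)=1+\ln s\in[0,1]$.

Fix $g$ and work under $\mathbb P_g$. A question to a $g$-active bidder about a type in $T_0$ is answered yes with probability at least $1/(R_i+H)$. A yes removes her term from $x_g$. A no raises it to at most $1/(\lambda(R_i+H-1))$. So $x_g$ does not increase in expectation.

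No other question can increase $x_g$. The question at $u\in\mathcal A_g$ lowers it by exactly $1/(\lambda(R_i+H))$.

Stop just after the first yes to an accepting question about $a$, or at the end if there is none. Concavity and monotonicity of $\Phi$ give
$$\sum_{u\in\mathcal A_g}\mu(u)\Phi'(x_g(u))+\mathbb E_g\bigl[\Phi(x_g\text{ at the stop})\bigr]\le1/e.\tag{6}$$

We now bound the second term from below. Take $h<g$ and $u\in\mathcal A_h$. Write $x=x_h(u)$, with $s$ as above.

The probability of $u$ is the product, over bidders, of the fraction of support types consistent with $u$. Passing from $\mathbb P_h$ to $\mathbb P_g$ removes no consistent type. Each $h$-active bidder had at most $R_i+H$ consistent types and gains $g-h$ more. Therefore
$$\frac{\mathbb P_g(u)}{\mathbb P_h(u)}\ge\Bigl(\frac{N+h}{N+g}\Bigr)^n\prod_{j\ h\text{-active}}\Bigl(1+\frac{g-h}{R_j+H}\Bigr)\ge(1-o(1))\,e^{-(g-h)\lambda s}.$$
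The last step uses $\ln(1+y)\ge y-y^2$ and $nH^2/m^{3/2}=o(1)$.

Under $\mathbb P_g$, the process stops right after $u$ with probability at least $\mathbb P_g(u)/(R_i+H)$. At that point $x_g\ge x-o(1)$. These stopping events are disjoint for different $u$. So $u$ contributes at least
$$\mu(u)\bigl(\lambda e^{-(g-h)\lambda s}\Phi(x)-o(1)\bigr)$$
to the second term of (6).

Sum (6) over $g\in[H]$. For $u\in\mathcal A_h$ with $h\le H-\varepsilon^{-2}$, the total coefficient of $\mu(u)$ is at least
$$1+\ln s-(\ln s)\,\lambda s\sum_{k=1}^{\varepsilon^{-2}}e^{-k\lambda s}-o(1).$$
Comparison with an integral gives
$$\lambda s\sum_{k=1}^{\varepsilon^{-2}}e^{-k\lambda s}\ge e^{-\lambda}-e^{-\lambda\varepsilon^{-2}/e}=1-O(\varepsilon).$$
Since $-1\le\ln s\le0$, the coefficient is at least $1-O(\varepsilon)$. All omitted contributions are nonnegative, so the lemma follows. ∎

We now combine (4), (5) and Lemma 12. For the top $\varepsilon^{-2}+1$ levels, we use $W_h\le\lambda$. Apart from the late-bidder terms, the expected welfare from item $a$ is at most
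$$c\sum_h(W_h+1/L)\le c\lambda H\,(1/e+O(\varepsilon)).$$
Its expected contribution to the optimum is at least
$$c\sum_h\mathbb P_h[\text{some bidder has type }(a,h)]\ge c\lambda H\,(1-O(\varepsilon)).$$

Average over the other heights and sum over $a$. The late-bidder terms total at most $2L^H$ times the expected number of late bidders, which is $o(m)$. The cases with $N>2m$ also contribute $o(m)$. Since $\mathbb E[\mathrm{OPT}]=\Omega(m)$, the mechanism obtains at most a $1/e+O(\varepsilon)$ fraction of it. ∎

## 7. Multi-unit auctions: proof of Theorem 4

Bidder $i$ has value $x_i$ for at least $d_i\le m$ units. Call her *small* if $d_i\le m/2$. For a set $T$ of bidders, sort its small members by decreasing $x_i/d_i$, breaking ties by index. Let $G(T)$ be the longest prefix with total demand at most $m$.

Put $G=G([n])$ and $V=\max_ix_i$, and write $x(G)$ for the total value of $G$. We claim
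$$\mathrm{OPT}\le x(G)+V.\tag{7}$$
An optimal allocation serves at most one bidder who is not small. If it serves none, (7) is the usual greedy knapsack bound. If it serves one, its small bidders use fewer than $m/2$ units. The set $G$ either contains all small bidders or uses more than $m/2$ units at the highest values per unit. In both cases those small bidders have total value at most $x(G)$, which proves (7).

We adapt the random-order method of Kesselheim, Radke, Tönnis and Vöcking [13]. Give the bidders independent uniform times in $[0,1]$, and let them report in that order. Bidder $i$ wins $d_i$ units if all of the following hold:

* her time exceeds $2/3$;
* at least $m/2$ units remain;
* $i\in G(T)$, where $T$ consists of her and her predecessors.

A winner pays her critical value, and a loser pays nothing. Winning is preserved by raising $x_i$ or lowering $d_i$, so the rule is truthful [14]. Each bidder's report fixes her outcome. So the mechanism is universally OSP, and it satisfies IR and NNT.

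Fix $i\in G$ with time $t>2/3$. The third condition always holds for her. Let $T_s$ be the set of other bidders with time at most $s$. The expected number of units sold before time $t$ is at most
$$\int_{2/3}^t\sum_{j\ne i}d_j\Pr[j\in G(T_s\cup\{j\})]\,ds=\int_{2/3}^t\frac1s\,\mathbb E\sum_{j\in G(T_s)}d_j\,ds\le m\ln\frac{3t}2.$$
By Markov's inequality, $i$ wins with probability at least
$$\int_{2/3}^1\Bigl(1-2\ln\frac{3t}2\Bigr)dt=1-2\ln\tfrac32=:\gamma.$$

Run this mechanism with probability $1/(1+\gamma)$. Otherwise run an ascending auction for all $m$ units, which is OSP and has welfare $V$. The expected welfare is at least $\frac\gamma{1+\gamma}(x(G)+V)$. By (7), the ratio is at most $1+1/\gamma<6.3$. ∎
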